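# Groupoids with Multiplication Monoid in DS Recognize Only Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite groupoids recognize exactly the context-free languages. It has been an open problem which varieties of finite monoids force a groupoid, through its multiplication monoid, to recognize only regular languages. This property was established for groups by Caussinus and Lemieux (1994), for **DA** by Beaudry (1998), and for **DO** by Beaudry, Lemieux and Thérien (2005). It fails for every variety not contained in **DS**. We close the gap by proving it for **DS**. The proof gives a decidable sufficient condition for a context-free grammar to generate a regular language. We also determine which varieties yield all the regular languages and no others.

## 1 Introduction

### 1.1 Motivation

The regular languages are those recognized by finite semigroups. If we drop associativity, we obtain finite *groupoids*. A word then has one value for each bracketing, and it is accepted if one of these values is accepting. Finite groupoids recognize exactly the context-free languages [6]. This is an algebraic form of the theorem that the context-free languages are the yields of the regular tree languages [13].

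Many groupoids that are far from associative still recognize only regular languages. The main invariant used to explain this is the *multiplication monoid* $M(G)$, generated by the maps $x\mapsto gx$ and $x\mapsto xg$. Caussinus and Lemieux [9] proved regularity when $M(G)$ is a group, and the languages of finite loops were then identified in [4]. Beaudry [2] proved regularity when $M(G)$ is in **DA**, and showed that $\mathcal J$-trivial monoids suffice for all regular languages. Beaudry, Lemieux and Thérien [5] extended regularity to **DO**, which contains both **DA** and the groups. To our knowledge, no larger variety has been handled since. The conservative groupoids of [3] form a further class, incomparable with these.

In the other direction, Beaudry [2] obtained all context-free languages within the variety generated by the six-element Brandt monoid. The largest variety that omits this monoid is **DS** [12]. So the undecided varieties were those contained in **DS** but not in **DO**. They include the variety of completely regular monoids.

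We settle all of these cases: *the groupoids with multiplication monoid in a variety* **V** *recognize only regular languages if and only if* $\mathbf V\subseteq\mathbf{DS}$. We show that any bracketing can be replaced by one with the same value in which every path changes direction a bounded number of times. The argument applies to grammars in Chomsky normal form, and a single criterion covers semigroups, **DS**, and Chomsky's theorem on grammars without self-embedding [10].

We also locate the lower end of the regular range. Up to renaming of letters, a variety yields all regular languages exactly when it contains a particular five-element monoid.

### 1.2 Outline of the paper

Section 2 fixes notation for groupoids and grammars, and Section 3 collects what we need about **DS**. Section 4 introduces sortable grammars. Section 5 proves the main result, that sortable grammars generate regular languages, and applies it to forest algebras. Section 6 classifies all varieties, with the supporting proofs given in the appendices. Section 7 discusses the limits of the method.

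## 2 Background on Groupoids and Grammars

All groupoids are finite. The languages that they recognize, and those that our grammars generate, consist of nonempty words.

**Definition 1 (Recognition).** A *groupoid* is a set $G$ with a binary operation. It *recognizes* $L\subseteq A^+$ if there are a map $\varphi:A\to G$ and a set $F\subseteq G$ such that $a_1\cdots a_n\in L$ exactly when some bracketing of $\varphi(a_1)\cdots\varphi(a_n)$ has its value in $F$.

One can also allow $\varphi$ to send letters to words over $G$. Regular languages are closed under inverse morphisms, so our regularity theorem holds for that convention too.

**Grammars.** A *grammar* $\Gamma$ has a finite set $N$ of nonterminals, a set of initial nonterminals, and rules of the forms $X\to YZ$ and $X\to a$. A *derivation tree* is a binary tree labeled by nonterminals in accordance with the binary rules. Each leaf labeled $X$ also carries a letter $a$ such that $X\to a$ is a rule. These letters, read from left to right, form the *yield*.

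**Definition 2 (Multiplication monoid).** The alphabet $\Delta$ consists of a *left step* $\lambda_Y$ and a *right step* $\rho_Y$ for each $Y\in N$. Define relations on $N$ by
$$\mu(\lambda_Y)=\{(Z,X): X\to YZ\},\qquad \mu(\rho_Y)=\{(Z,X):X\to ZY\}.$$
Extend $\mu$ to a morphism on $\Delta^*$, composing relations from left to right. The *multiplication monoid* of $\Gamma$ is $M(\Gamma)=\mu(\Delta^*)$.

A *groupoid grammar* over $G$ has $N=G$, and has the rule $X\to YZ$ exactly when $X$ is the product of $Y$ and $Z$. Its terminal rules and initial nonterminals are arbitrary. Its multiplication monoid is $M(G)$.

Every language recognized by $G$ is generated by such a grammar. Conversely, the language of such a grammar is a letter-to-letter image of a language recognized by $G$: take the terminal rules as letters.

**Contexts.** A *context* is a finite sequence of derivation trees, each marked *left* or *right*. To *apply* it to a tree, we attach these trees one after another on the indicated sides, creating a new root each time. Contexts are multiplied by concatenation.

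The *word* of a context has $\lambda_Y$ for each left tree with root $Y$, and $\rho_Y$ for each right tree with root $Y$. We extend functions on $\Delta^*$ to contexts through their words. Applying a context changes a yield $w$ to $\alpha w\beta$, and we call $(\alpha,\beta)$ its *side words*.

Paths in trees are always read upward. The subtrees hanging off a path form a context $c$. If the path leads from a node labeled $X$ to a node labeled $X'$, then $(X,X')\in\mu(c)$. We will repeatedly use the converse.

**Lemma 3.** Let $s$ be a derivation tree with root $X$, and let $c$ be a context with $(X,X')\in\mu(c)$. Then the nodes created by applying $c$ to $s$ can be labeled so as to give a derivation tree with root $X'$.

*Proof.* Use the intermediate nonterminals that witness membership of $(X,X')$ in the composite relation $\mu(c)$. ∎

## 3 The Variety DS

A *variety* is a class of finite monoids closed under submonoids, quotients and finite direct products. We refer to [1] for Green's relations.

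A monoid is in **DS** if each of its regular $\mathcal D$-classes is a subsemigroup. It is in **DO** if, in addition, the idempotents in each such class form a subsemigroup. It is in **DA** if these classes are aperiodic subsemigroups.

The *Brandt monoid* $B_2^1$ consists of the $2\times2$ matrix units $E_{ij}$, the zero matrix and the identity. Its submonoid
$$B_0^1=\{1,E_{11},E_{12},E_{22},0\}$$
is the syntactic monoid of $x^*zy^*$, via $x\mapsto E_{11}$, $z\mapsto E_{12}$, $y\mapsto E_{22}$.

**Theorem 4 ([12]; see also [1]).** A variety is contained in **DS** if and only if it does not contain $B_2^1$.

The main theorem uses only the following standard property of **DS**.

**Lemma 5.** Let $M\in\mathbf{DS}$ and let $e\in M$ be idempotent. Let $y$ be a product of elements $x$ that each satisfy $e\in MxM$. Then $(eye)^n=e$ for some $n\ge1$.

*Proof.* Let $D$ be the $\mathcal D$-class of $e$. It is a subsemigroup, and it is also the $\mathcal J$-class of $e$.

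If $e=pxq$, then $e=(ep)(xqe)$, so $xqe\in D$. For any $d\in D$ we therefore have $dxqe\in D$. Since $dx$ lies between $d$ and $dxqe$ in the $\mathcal J$-order, $dx\in D$.

By induction $ey\in D$, and hence $eye\in D$. In a finite monoid, an element of $eMe$ that is $\mathcal J$-equivalent to $e$ is $\mathcal H$-equivalent to $e$. So $eye$ lies in a finite group with identity $e$. ∎

## 4 Sortable Grammars

In a semigroup, left and right multiplications commute. We will ask for a much weaker property, which concerns only idempotent loops.

**Definition 6 (Turns and sorting).** A *turn* in $u\in\Delta^*$ is an occurrence of a right step immediately followed by a left step. Let $u_\lambda$ and $u_\rho$ be the subsequences of all left steps and all right steps of $u$. The *sorted form* of $u$ is $\hat u=u_\lambda u_\rho$.

We sort contexts in the same way. Sorting preserves the order of the left trees and the order of the right trees. Hence $c$ and $\hat c$ have the same side words.

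The map
$$\theta(u)=\bigl(\mu(u),\mu(u_\lambda),\mu(u_\rho)\bigr)$$
is a morphism from $\Delta^*$ to $M(\Gamma)^3$. Its value determines both $\mu(u)$ and $\mu(\hat u)$.

**Definition 7 (Sortable).** A grammar is *sortable* if, whenever $\theta(u)$ is idempotent and $(X,X)\in\mu(u)$, there is $n\geq1$ such that
$$(X,X)\in\mu(u\,\hat u\,u)^n .$$

If such an $n$ exists, we can take $n\le|N|$, by choosing a shortest cycle through $X$ in the relation $\mu(u\hat uu)$.

**Proposition 8.** Sortability is decidable. Moreover, $\Gamma$ is sortable in each of the following cases:

1. $M(\Gamma)\in\mathbf{DS}$.
2. $\Gamma$ is a groupoid grammar over a semigroup.
3. $\Gamma$ has no self-embedding, that is, no derivation $X\Rightarrow^*\alpha X\beta$ with both $\alpha$ and $\beta$ nonempty.

*Proof.* To decide sortability, compute the finite monoid $\theta(\Delta^*)$ from its generators and test each of its idempotents.

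For (1), put $e=\mu(u)$. Every letter of $\hat u$ occurs in $u$, so Lemma 5 applies to $y=\mu(\hat u)$ and gives $\mu(u\hat uu)^n=e$.

For (2), associativity gives $\mu(\hat u)=\mu(u)$.

For (3), a word $u$ with $(X,X)\in\mu(u)$ cannot contain steps of both kinds. Thus $\hat u=u$. ∎

**Example 9.** Let $G=\{a,b,c,d,0\}$, with $a\cdot c=d$, $d\cdot b=c$, and all other products equal to $0$. The words that can evaluate to $c$ are the words $a^ncb^n$. The word $u=(\lambda_a\rho_b)^2$ has idempotent image under $\theta$ and fixes $c$, but $\hat u$ sends every element to $0$. So grammars over $G$ are not sortable.

**Example 10.** Let $G=\{0,1\}\times\mathbb Z_3\times\{0,1\}$, with the nonassociative product
$$(i,g,j)\cdot(i',g',j')=(i,\;g-g'+ji',\;j').$$
A left multiplication resets the first coordinate, and a right multiplication resets the last. For fixed outer coordinates, both permute the middle coordinate. So every element of $M(G)$ permutes its own image. Thus $M(G)$ is a union of groups, and it lies in **DS**.

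Let $p$ and $q$ be the right multiplications by $(0,0,0)$ and $(1,1,1)$. They are idempotent. They are $\mathcal D$-equivalent, since $(pq)^3p=p$ and $(qp)^3q=q$. But $pq$ maps $(i,g,j)$ to $(i,g-1,1)$, so it is not idempotent. Hence $M(G)\notin\mathbf{DO}$.

## 5 Main Result

**Theorem 11.** Every sortable grammar generates a regular language, and a finite automaton for this language can be computed from the grammar. In particular, a groupoid whose multiplication monoid is in **DS** recognizes only regular languages.

The proof has two parts. First, in any grammar, the trees with boundedly many turns on each path have a regular set of yields. Second, in a sortable grammar, these trees already produce every word of the language.

### 5.1 Trees with few turns

Let $U_k(X)$ be the set of yields of the derivation trees with root $X$ in which every leaf-to-root path has fewer than $k$ turns. The following lemma is a variant of Chomsky's argument [10].

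**Lemma 12.** In every grammar, each $U_k(X)$ is effectively regular.

*Proof.* Define $W_k(X)$ in the same way as $U_k(X)$, but count the turns after appending a left step to each leaf-to-root path. Let $T(X)$ be the set of letters $a$ such that $X\to a$ is a rule. We have $U_0(X)=\emptyset$, and for $k\ge1$,
$$W_k(X)=T(X)\cup\bigcup_{X\to YZ}U_{k-1}(Y)\,W_k(Z),\tag{1}$$
$$U_k(X)=T(X)\cup\bigcup_{X\to YZ}U_{k}(Y)\,W_k(Z).\tag{2}$$
To see this, omit the subscripts on steps. A path through the left child of the root has the form $u\rho$. This word has as many turns as $u$, while $u\rho\lambda$ has one more. A path through the right child has the form $u\lambda$, which has as many turns as $u\lambda\lambda$.

Suppose that the languages $U_{k-1}(Y)$ are effectively regular. Then (1) is a right-linear system in the unknowns $W_k(X)$. Its coefficients are regular and do not contain the empty word. By Arden's lemma it has a unique solution, which is effectively regular. Now (2) is a left-linear system of the same kind in the unknowns $U_k(X)$. The lemma follows by induction on $k$. ∎

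### 5.2 The Sorting Theorem

**Theorem 13 (Sorting).** From a sortable grammar one can compute a number $k$ such that, for every nonterminal $X$, every word derived from $X$ lies in $U_k(X)$.

Reshaping evaluation trees to prove regularity goes back to [9]. A difficulty is that straightening one path can create turns on another. We avoid having to track this by using a single potential, which decreases under the rotations that define Tamari's order on bracketings [14]. We combine it with Ramsey's theorem. A Ramsey argument is used in a similar spirit in [8] for commutation closures of word languages.

*Proof.* Define the *weight* of a binary tree to be the sum, over its inner nodes, of the number of leaves in the right subtree of the node. Write $|s|$ for the number of leaves of $s$.

Exchanging the two entries of a turn in a context performs a rotation
$$s_1\cdot(s\cdot s_2)\ \longmapsto\ (s_1\cdot s)\cdot s_2 .$$
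The two displayed nodes contribute $|s|+2|s_2|$ to the weight before the rotation, and $|s|+|s_2|$ after it. All other contributions are unchanged. Sorting a context consists of exchanging turns until none remains. Therefore:

$(*)$ Sorting a segment of a path that contains a turn strictly decreases the weight of the underlying tree.

Let $m=|N|$. By Ramsey's theorem, we can compute $k$ such that every coloring of the pairs from $\{0,\dots,k\}$ with $m^2|\theta(\Delta^*)|$ colors has a monochromatic subset of size $3m+1$.

Let $w$ be derived from $X$. Choose a derivation tree $t$ of least weight with root $X$ and yield $w$. Suppose that some path of $t$ has at least $k$ turns. Distinct turns cannot overlap. So there are nodes $x_0,\dots,x_k$, in upward order on this path, with a turn between any two consecutive ones.

Color each pair $i<j$ with the label of $x_i$, the label of $x_j$, and the value of $\theta$ on the context from $x_i$ to $x_j$. Let $y_0,\dots,y_{3m}$ be a monochromatic subsequence of the nodes, and let $c_i$ be the context from $y_{i-1}$ to $y_i$.

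The node $y_1$ is the upper member of one pair and the lower member of another. Hence all the $y_i$ have the same label $Y$. All the $c_i$ have the same value under $\theta$. This value is idempotent, because it is also the value of $c_1c_2$. Finally, $(Y,Y)\in\mu(c_1)$.

Sortability now gives $n$ with $1\le n\le m$ and $(Y,Y)\in\mu(c_1\hat c_1c_1)^n$. Put
$$c'=(c_1\hat c_2c_3)(c_4\hat c_5c_6)\cdots(c_{3n-2}\hat c_{3n-1}c_{3n}).$$
Since all the $c_i$ have the same value under $\theta$, we have $\mu(c')=\mu(c_1\hat c_1c_1)^n$.

Apply $c'$ to the subtree at $y_0$. By Lemma 3, the result can be labeled as a derivation tree with root $Y$. It has the same yield as the subtree at $y_{3n}$, because sorting preserves side words. Substituting it for that subtree gives a derivation tree with root $X$ and yield $w$.

Each $c_i$ contains a turn, so by $(*)$ the new tree has smaller weight than $t$. This contradicts the choice of $t$. ∎

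### 5.3 Concluding the proof of Theorem 11

*Proof.* Take $k$ from Theorem 13. The language of the grammar is the union of the sets $U_k(X)$ over the initial nonterminals $X$. By Lemma 12, it is effectively regular.

If $M(G)\in\mathbf{DS}$, then every groupoid grammar over $G$ is sortable by Proposition 8. Every language recognized by $G$ is generated by one of these grammars. ∎

### 5.4 Frontiers of forest languages

A regular language of ordered unranked forests over $A$ is recognized by a finite forest algebra $(H,V)$ [7]. Here $(H,+)$ is a monoid of forest types, and $V$ is a monoid of maps on $H$. The monoid $V$ contains the maps $x\mapsto h+x$ and $x\mapsto x+h$ for $h\in H$. For each $a\in A$, it also contains the map $x\mapsto a(x)$ that adds a root labeled $a$. The *frontier* of a forest is its word of leaf labels.

**Corollary 14.** If a forest language is recognized by $(H,V)$ with $V\in\mathbf{DS}$, then its set of frontiers and its set of preorder traversals are regular.

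*Proof.* The empty forest does not affect regularity. Take the disjoint union of $H$ and $A$ as nonterminals, and the accepting types as initial nonterminals. For $h,h'\in H$ and $a\in A$, use the binary rules
$$(h+h')\to h\,h',\qquad a(h)\to a\,h .$$
Let the type of the single leaf $a$ produce a letter $a_{\rm leaf}$, and let the nonterminal $a$ produce a letter $a_{\rm inner}$.

A nonempty forest is a leaf, a sum of two nonempty forests, or a root above a nonempty forest. So by induction, $h$ derives exactly the preorder traversals of the nonempty forests of type $h$, with leaves and inner nodes marked.

Suppose that $u$ is nonempty, $\theta(u)$ is idempotent, and $(X,X)\in\mu(u)$. Then $X\in H$. No step $\rho_a$ with $a\in A$ occurs in $u$, since $\mu(\rho_a)$ is empty. Every other step acts on $H$ as an element of $V$. The order of composition is immaterial, as **DS** is closed under reversal. Lemma 5, applied in $V$, therefore shows that the grammar is sortable.

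Its language is regular by Theorem 11. Both sets in the statement are morphic images of this language. ∎

## 6 Classification of Varieties

Let $\mathcal C(\mathbf V)$ be the class of languages generated by grammars with multiplication monoid in $\mathbf V$. Let $\mathcal G(\mathbf V)\subseteq\mathcal C(\mathbf V)$ be the corresponding class for groupoid grammars. Thus $\mathcal G(\mathbf V)$ consists of the letter-to-letter images of languages recognized by groupoids $G$ with $M(G)\in\mathbf V$.

**Theorem 15.** Every variety $\mathbf V$ falls under exactly one of the following cases.

1. $B_2^1\in\mathbf V$. Then $\mathcal G(\mathbf V)=\mathcal C(\mathbf V)$ is the class of context-free languages.
2. $B_0^1\in\mathbf V\subseteq\mathbf{DS}$. Then $\mathcal G(\mathbf V)=\mathcal C(\mathbf V)$ is the class of regular languages.
3. $B_0^1\notin\mathbf V$. Then $\mathcal C(\mathbf V)$ is a proper subclass of the regular languages.

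We need three propositions, which are proved in the appendices. The first is a version of Beaudry's result [2], included to match our conventions. For these conventions, the second replaces the $\mathcal J$-trivial monoids of [2] by the variety of a single monoid. The third shows that this monoid is necessary.

**Proposition 16.** If $B_2^1\in\mathbf V$, then $\mathcal G(\mathbf V)$ contains every context-free language.

**Proposition 17.** If $B_0^1\in\mathbf V$, then $\mathcal G(\mathbf V)$ contains every regular language.

**Proposition 18.** If $\mathcal C(\mathbf V)$ contains both $ba^+b$ and $(ab)^+$, then $B_0^1\in\mathbf V$.

*Proof of Theorem 15.* By Theorem 4 and the inclusion $B_0^1\subseteq B_2^1$, the three cases are exclusive and exhaustive, and $\mathbf V\subseteq\mathbf{DS}$ in cases (2) and (3). In those two cases, $\mathcal C(\mathbf V)$ contains only regular languages, by Proposition 8 and Theorem 11. Propositions 16–18 give the remaining assertions. ∎

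Letter-to-letter images of regular languages are regular. So in case (1), some groupoid with multiplication monoid in $\mathbf V$ recognizes a nonregular language in the sense of Definition 1. This gives the result announced in the Introduction.

**Corollary 19.** All groupoids with multiplication monoid in $\mathbf V$ recognize only regular languages if and only if $\mathbf V\subseteq\mathbf{DS}$.

**Remark 20.** Renaming of letters cannot be dropped from the definition of $\mathcal G(\mathbf V)$ in Theorem 15. The monoid $B_2^1$ satisfies $x^2=x^3$. If $M(G)$ satisfies this identity, then a language recognized by $G$ that contains $aaa$ also contains $aaaa$.

## 7 Discussion

We have shown that **DS** is the largest variety of multiplication monoids that guarantees regularity. The varieties that yield exactly the regular languages form the interval from the variety generated by $B_0^1$ up to **DS**. Since the two languages in Proposition 18 are star-free, no variety yields exactly the star-free languages.

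The method depends on being able to add left and right material in separate steps. With a ternary symbol $f$, the trees $f(a,f(a,\dots c\dots,b),b)$ form a regular tree language whose syntactic monoid of contexts is $\mathcal J$-trivial, yet their yields are the words $a^ncb^n$. Corollary 14 is unaffected, because the monoid $V$ of a forest algebra contains the one-sided additions.

Two questions remain. The bound in Theorem 13 comes from Ramsey's theorem, and we do not know its true order of growth. We also do not know whether every groupoid that recognizes only regular languages satisfies the conclusion of that theorem.

## References

[1] J. Almeida. *Finite Semigroups and Universal Algebra*. World Scientific, 1994.

[2] M. Beaudry. Languages recognized by finite aperiodic groupoids. *Theoret. Comput. Sci.* 209 (1998), 299–317. Preliminary version in STACS 1996.

[3] M. Beaudry, D. Dubé, M. Dubé, M. Latendresse and P. Tesson. Conservative groupoids recognize only regular languages. *Inform. and Comput.* 239 (2014), 13–28.

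[4] M. Beaudry, F. Lemieux and D. Thérien. Finite loops recognize exactly the regular open languages. In *ICALP 1997*, LNCS 1256, 110–120.

[5] M. Beaudry, F. Lemieux and D. Thérien. Groupoids that recognize only regular languages. In *ICALP 2005*, LNCS 3580, 421–433.

[6] F. Bédard, F. Lemieux and P. McKenzie. Extensions to Barrington's M-program model. *Theoret. Comput. Sci.* 107 (1993), 31–61.

[7] M. Bojańczyk and I. Walukiewicz. Forest algebras. In *Logic and Automata: History and Perspectives*. Amsterdam University Press, 2008.

[8] A. Cano, G. Guaiana and J.-É. Pin. Regular languages and partial commutations. *Inform. and Comput.* 230 (2013), 76–96.

[9] H. Caussinus and F. Lemieux. The complexity of computing over quasigroups. In *FSTTCS 1994*, LNCS 880, 36–47.

[10] N. Chomsky. A note on phrase structure grammars. *Inform. and Control* 2 (1959), 393–395.

[11] S. A. Greibach. A new normal-form theorem for context-free phrase structure grammars. *J. ACM* 12 (1965), 42–52.

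[12] S. W. Margolis. On M-varieties generated by power monoids. *Semigroup Forum* 22 (1981), 339–353.

[13] J. Mezei and J. B. Wright. Algebraic automata and context-free sets. *Inform. and Control* 11 (1967), 3–29.

[14] D. Tamari. The algebra of bracketings and their enumeration. *Nieuw Arch. Wisk.* (3) 10 (1962), 131–146.

## A Constructing the Groupoids

We describe a groupoid by giving a partial product. We then adjoin a zero and send every undefined product to it. The zero is not initial and has no terminal rule.

The *graph* of such a groupoid has the nonzero elements as vertices. Each defined product $g\cdot h=p$ contributes two edges,
$$g\xrightarrow{\rho_h}p\qquad\text{and}\qquad h\xrightarrow{\lambda_g}p .$$
Let $K_{g,h}\subseteq\Delta^*$ be the set of words labeling walks from $g$ to $h$.

**Lemma 21.** If every $K_{g,h}$ is recognized by a monoid in $\mathbf V$, then $M(G)\in\mathbf V$.

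*Proof.* Let $\eta$ be the product of the recognizing morphisms. The map $\mu(u)$ is determined by the set of pairs $(g,h)$ with $u\in K_{g,h}$. So $\eta(u)=\eta(v)$ implies $\mu(u)=\mu(v)$, and $M(G)$ is a quotient of the image of $\eta$. ∎

### A.1 Proof of Proposition 16

Every context-free language of nonempty words has a grammar with rules of the forms $X\to a$, $X\to aY$ and $X\to aYZ$ [11].

Let $(p,i)$ denote the $i$-th nonterminal occurrence on the right side of rule $p$. We call it a *slot*, and its *type* is the nonterminal occurring there. Add one more slot whose type is the start symbol, and make it the only initial element. The groupoid contains the slots, together with the following elements and products.

- If $p$ has two nonterminals on its right side, add an element $[p]$ and set $(p,1)\cdot(p,2)=[p]$. If it has one, write $[p]$ for $(p,1)$.
- For each rule $p$ of these two kinds, and each slot $s$ whose type is the left side of $p$, add a *token* $t_{p,s}$ and set $t_{p,s}\cdot[p]=s$.

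The token $t_{p,s}$ produces the terminal letter of $p$. For each rule $X\to a$, every slot of type $X$ produces $a$. By induction on word length, a slot of type $X$ derives exactly the words that $X$ derives. So this groupoid grammar generates the given language.

Each of the labels $\lambda_{(p,1)}$, $\rho_{(p,2)}$ and $\lambda_{t_{p,s}}$ occurs on at most one edge. The remaining edges start at tokens and have labels $\rho_{[p]}$, which differ from the labels just listed. A token has no incoming edge and exactly one outgoing edge. Hence the edges reachable from any fixed vertex $g$ have pairwise distinct labels.

Fix $g$. For each vertex $v$, define $\eta_v:\Delta^*\to B_2^1$ as follows. The label of a reachable edge $x\to y$ is sent to $E_{ij}$, where $i=1$ exactly when $x=v$, and $j=1$ exactly when $y=v$. All other letters are sent to $0$.

A nonempty word $u$ labels a walk in the reachable part of the graph exactly when $\eta_v(u)\ne0$ for all $v$. In that case, the row index of $\eta_g(u)$ tells whether the walk starts at $g$. The column index of $\eta_h(u)$ tells whether it ends at $h$. Only the empty word is sent to $1$.

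Thus every $K_{g,h}$ is recognized by a power of $B_2^1$, and Lemma 21 applies. ∎

### A.2 Proof of Proposition 17

Call a groupoid grammar, given by a partial product, *sparse* if:

1. every simple cycle in its graph is a self-loop;
2. no walk uses two different edges with the same label;
3. no initial element is the right factor of a defined product.

**Every regular language has a sparse grammar.** The empty language and single letters need no products. Unions are obtained by disjoint union.

Now take disjoint sparse grammars for $L_1,L_2,L_3$, with initial sets $I_1,I_2,I_3$. Add a new element $p$ and make it the only initial element. Set
$$f_1\cdot f_2=p,\qquad p\cdot f_3=p\qquad(f_i\in I_i).$$
This grammar generates $L_1L_2L_3^*$.

All new edges end at $p$, and only self-loops leave $p$, so (1) holds. Condition (3) is clear.

For (2), consider a walk that passes from the $i$-th old grammar to $p$. Its old edges have labels indexed by elements of that grammar. It enters $p$ with the label $\rho_{f_2}$, $\lambda_{f_1}$ or $\lambda_p$, for $i=1,2,3$ respectively. This label occurs neither in the $i$-th grammar nor on a loop at $p$. The loops at $p$ have the distinct labels $\rho_{f_3}$. These do not occur in the first two grammars, and by (3) they do not occur in the third. So (2) holds.

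We have $L_1L_2=L_1L_2\emptyset^*$ and $L^+=L\cup LLL^*$. Union, concatenation and $^+$ generate all regular subsets of $A^+$ from the letters and the empty language. So all of these have sparse grammars.

**Sparse grammars have multiplication monoid in $\mathbf V$.** By (1), $K_{g,h}$ is a finite union of languages
$$K=Y_0^*\,x_1\,Y_1^*\cdots x_m\,Y_m^*,$$
one for each simple path from $g$ to $h$. Here $x_1,\dots,x_m$ label the path, and $Y_i$ is the set of labels of the self-loops at its $i$-th vertex. A single walk can use all of these edges. So by (2), the sets $Y_0,\{x_1\},\dots,\{x_m\},Y_m$ are pairwise disjoint.

If $m=0$, then $K$ is recognized by the submonoid $\{1,0\}$ of $B_0^1$. Otherwise, for $1\le i\le m$, define $\eta_i:\Delta^*\to B_0^1$ as follows. Send $x_i$ to $E_{12}$, the letters displayed before $x_i$ to $E_{11}$, those displayed after it to $E_{22}$, and all other letters to $0$. Then
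$$K=\bigcap_{i=1}^m\eta_i^{-1}(E_{12}).$$
So every $K_{g,h}$ is recognized by a power of $B_0^1$, and Lemma 21 applies. ∎

## B Proof of Proposition 18

A *loop at $X$* is the context of a nonempty path between two nodes labeled $X$. At least one of its side words is nonempty. We will substitute contexts for the variables in identities of $M(\Gamma)$ and then apply Lemma 3.

**Lemma 22.** Suppose that $\Gamma$ generates $ba^+b$. If $M(\Gamma)$ satisfies an identity $x^nz=t$ with $n\ge0$ and $t\in\{x,z\}^*$, then $t\in x^*z$.

*Proof.* A derivation tree for a long enough word of the language has a path containing four nodes with the same label. These nodes delimit three loops. Only two leaves carry $b$, so one of these loops has side words $\alpha,\beta\in a^*$. Call this loop $c$. By left–right symmetry, we may assume that $\beta$ is nonempty.

Let $s$ be the subtree at the bottom of $c$, with yield $w$. Let $d$ be the context from the top of $c$ to the root, with side words $(\gamma,\delta)$. The word $\gamma\alpha w\beta\delta$ ends in $b$. So $\delta$ ends in $b$, and $w$ contains at most one $b$.

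The relation $\mu(c^nd)$ connects the root label of $s$ to an initial nonterminal. By the identity, so does $\mu(t(c,d))$. Hence applying $t(c,d)$ to $s$ yields a word of $ba^+b$. This word has the suffix $w\,t(\beta,\delta)$.

If $t$ contained no $z$, the word would contain at most one $b$. If some occurrence of $z$ were not the last letter of $t$, the word would contain a $b$ that is neither its first nor its last letter. Both are impossible. ∎

**Lemma 23.** Suppose that $\Gamma$ generates $(ab)^+$. If $M(\Gamma)$ satisfies an identity $zy^n=t$ with $n\ge0$ and $t\in\{y,z\}^*$, then $t\in zy^*$.

*Proof.* A derivation tree for a long enough word of the language contains a loop $c$ at some $X$. Let $(\alpha,\beta)$ be its side words. Let $s$ be the subtree at the top of $c$, with yield $w$.

Put $D(v)=|v|_a-|v|_b$. All words derived from $X$ can be completed to words of $(ab)^+$ by the same two side words. So they all have the same value under $D$. It follows that $D(\alpha\beta)=0$, and hence $w$ contains both letters.

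For each $\ell\in\{a,b\}$, choose a leaf of $s$ carrying $\ell$. Let $d_\ell$ be the context from this leaf to the root of $s$. Substitute $d_\ell$ for $z$ and $c$ for $y$ in $t$, and apply the resulting context to the leaf. By the identity, its yield $w_\ell$ is derived from $X$.

If $z$ occurs $j$ times in $t$, then
$$D(w)=D(w_\ell)=D(\ell)+j\bigl(D(w)-D(\ell)\bigr).$$
For at least one choice of $\ell$ we have $D(w)\ne D(\ell)$. Thus $j=1$.

If $t$ began with $y$, then both $\alpha a\beta$ and $\alpha b\beta$ would be factors of words in $(ab)^+$. Since $\alpha\beta$ is nonempty, one of them has two equal adjacent letters, which is impossible. So $t$ begins with its only occurrence of $z$. ∎

*Proof of Proposition 18.* Let $M_1,M_2\in\mathbf V$ be the multiplication monoids of grammars for $ba^+b$ and $(ab)^+$ respectively. Put $M=M_1\times M_2$.

Suppose that $M$ satisfies $x^nzy^m=t$, where $t\in\{x,y,z\}^*$. Setting $y=1$ and applying Lemma 22 shows that $t$ has exactly one $z$, with no $x$ after it. Setting $x=1$ and applying Lemma 23 shows that no $y$ precedes it. Hence $t\in x^*zy^*$.

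Therefore $x^*zy^*$ is recognized by the product of the finitely many morphisms $\{x,y,z\}^*\to M$. Its syntactic monoid $B_0^1$ is then a quotient of a submonoid of a finite power of $M$, and so $B_0^1\in\mathbf V$. ∎
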